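\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\proofof}[1]{\noindent{\sc Proof} of Theorem \ref{#1}.\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\na}{\nabla}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\onz}{\overline{n_0}}
\allowdisplaybreaks

\begin{document}
\title{The critical relation between diffusion and taxis in a quasilinear chemotaxis-Stokes system with signal consumption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The system
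\[
\left\{\begin{array}{rcl}
n_t+u\cdot\na n&=&\na\cdot(D(n)\na n)-\na\cdot(nS(x,n,c)\na c),\\[1mm]
c_t+u\cdot\na c&=&\Delta c-nc,\\[1mm]
u_t+\na P&=&\Delta u+n\na\phi,\qquad \na\cdot u=0,
\end{array}\right.
\]
is studied under no-flux and no-slip conditions in bounded three-dimensional domains, and without fluid in any dimension $d\ge3$. Here $D(n)$ behaves like $n^{m-1}$ for large $n$, and the matrix $S$ is of size at most $(1+n)^{-\alpha}$. It is shown that the line
\[
m+\alpha=1
\]
is critical, regardless of the dimension.

If $m+\alpha>1$, with no sign restriction on $m-1$ or $\alpha$, then arbitrarily large data admit global bounded solutions, and these approach homogeneous equilibria. If $m>0$ and $m+\alpha<1$, then finite-time blow-up occurs for some admissible $S$. When $\alpha\ge0$ it occurs already for $D(n)=(1+n)^{m-1}$ and $S=-(1+n)^{-\alpha}I$. In particular, for constant sensitivity matrices the critical diffusion exponent is $m=1$.
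\end{abstract}

\section{Introduction}
This paper is concerned with the system
\begin{equation}\label{0}
\left\{\begin{array}{rcll}
n_t+u\cdot\na n&=&\na\cdot(D(n)\na n)-\na\cdot(nS(x,n,c)\na c),\qquad&x\in\Omega,\ t>0,\\[1mm]
c_t+u\cdot\na c&=&\Delta c-nc,&x\in\Omega,\ t>0,\\[1mm]
u_t+\na P&=&\Delta u+n\na\phi,\qquad\na\cdot u=0,&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
for the density $n$ of swimming bacteria, the concentration $c$ of the oxygen they consume, and the velocity $u$ and pressure $P$ of the ambient liquid. The model goes back to \cite{Tuval}. Nonlinear diffusivities were introduced in \cite{DLM}, and matrix-valued sensitivities are motivated by \cite{XO}. The usual choices are $D(n)\simeq n^{m-1}$ and $|S|\le C(1+n)^{-\alpha}$, so that increasing either $m$ or $\alpha$ counteracts aggregation.

For $\alpha=0$, bounded solutions in three dimensions were constructed when $m>\frac76$ in \cite{W15}, and for $S\equiv I$ when $m>\frac98$ in \cite{W18}. The latter paper points out that no exploding solution was known for any $D$. It asks for the optimal condition on $m$, and more generally for the optimal joint condition on $m$ and $\alpha$, the one then available being $m+\alpha>\frac76$ (\cite{WL}).

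Since then, all $m>1$ have been covered for $\alpha=0$: in \cite{Jin} for $S\equiv I$, and in \cite{W22} for general matrices in convex domains. Some negative $\alpha$ were treated in \cite{LL} for suitably large $m$. Very recently, global smoothness for $D\equiv1$ and $S\equiv I$ was proved in $\R^3$ (\cite{SWY1}), and in bounded domains without fluid (\cite{SWY2}).

Much less is known about the necessity of such conditions; see the discussion in \cite{W26}. The blow-up results reviewed there concern parabolic-elliptic simplifications in which the signal is supplied through the boundary (\cite{WW}, \cite{AW}, \cite{ZL}). In that setting, for $S\equiv-I$, blow-up is known for $m\in(0,1)$ in the plane (\cite{AW}). In dimension $d\ge3$ it was obtained in \cite{AKK} for $m\in(0,\frac2d)$, and conjectured there for the remaining $m<1$.

\bigskip\noindent{\bf Main results.}\quad
We determine the critical relation between $m$ and $\alpha$ for the fully parabolic system (\ref{0}) in the class of general sensitivities. Let $\Omega\subset\R^d$ be a bounded domain with smooth boundary, let $\phi\in W^{2,\infty}(\Omega)$, and impose
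\begin{equation}\label{0b}
(D(n)\na n-nS\na c)\cdot\nu=\partial_\nu c=0,\quad u=0\quad\mbox{on }\pO,
\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
We assume that $n_0\not\equiv0$ is nonnegative and H\"older continuous in $\bom$, that $0\le c_0\in W^{1,\infty}(\Omega)$, and that $u_0\in D(A^\vartheta)$ for some $\vartheta\in(\frac34,1)$, where $A$ is the Stokes operator in $L^2_\sigma(\Omega)$. Throughout,
\[
\mbox{either } d=3,\qquad\mbox{or } d>3\mbox{ and }\phi\equiv0,\ u_0\equiv0,\ u\equiv0 .
\]
The coefficients are supposed to satisfy
\begin{equation}\label{D}
D\in C^0([0,\infty))\cap C^2((0,\infty)),\qquad D>0\mbox{ on }(0,\infty),\qquad
\lim_{s\to\infty}\frac{sD'(s)}{D(s)}=m-1
\end{equation}
and
\begin{equation}\label{S}
S\in C^2(\bom\times[0,\infty)^2;\R^{d\times d}),\qquad |S(x,n,c)|\le S_0(c)(1+n)^{-\alpha}
\end{equation}
with real numbers $m,\alpha$ and a nondecreasing function $S_0$. Condition (\ref{D}) includes $(1+s)^{m-1}$ for all $m$ and $s^{m-1}$ for $m\ge1$, but it is more restrictive than the one-sided bounds in \cite{W18} and \cite{W22}. We call $S$ {\em scalar} if its values are multiples of the unit matrix $I$, and we write $\overline\varphi:=\frac1{|\Omega|}\io\varphi$.

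\begin{theo}\label{T1}
Assume (\ref{D}) and (\ref{S}) with
\[
m+\alpha>1 .
\]
Then (\ref{0}), (\ref{0b}) has a global weak solution in the sense of Definition \ref{weak} such that
\[
\sup_{t>0}\Big\{\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{L^\infty(\Omega)}\Big\}<\infty,
\]
and such that for each $p\in[1,\infty)$,
\begin{equation}\label{conv}
\|n(\cdot,t)-\onz\|_{L^p(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{L^\infty(\Omega)}\to0
\qquad\mbox{as }t\to\infty.
\end{equation}
If $D\in C^2([0,\infty))$ is positive and $S$ is scalar, then this solution is classical.
\end{theo}

For $d=3$, convex $\Omega$, $m>1$ and $\alpha\ge0$, the boundedness statement is essentially that of \cite{W22}. Theorem \ref{T1} covers the whole half-plane $m+\alpha>1$. This includes linear diffusion with any $\alpha>0$, fast diffusion, and superlinear taxis fluxes $n^\sigma\na c$ for every $\sigma<m$.

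The next two results show that this half-plane cannot be enlarged across its boundary. They are stated for $u\equiv0$ and radial solutions. If $\phi$ is radial, then $n\na\phi$ is a gradient, so they also provide exploding solutions of the full system (\ref{0}).

\begin{theo}\label{T2}
Let $d\ge3$ and $\Omega=B_1(0)$, let $m>0$ and $\alpha\ge0$ satisfy $m+\alpha<1$, and let
\[
D(n)=(1+n)^{m-1},\qquad S=-(1+n)^{-\alpha}I .
\]
Then for each sufficiently small prescribed value of $\io n_0$ there are positive radial $n_0,c_0\in C^\infty(\bom)$ whose classical solution blows up in finite time: for some $T\in(0,1]$,
\[
\limsup_{t\nearrow T}\|n(\cdot,t)\|_{L^\infty(\Omega)}=\infty .
\]
\end{theo}

\begin{theo}\label{T3}
Let $d\ge3$ and $\Omega=B_1(0)$, and assume (\ref{D}) with some $m>0$. Then there is a scalar $S\in C^2(\bom\times[0,\infty)^2)$, vanishing for $n\le\frac12$ and fulfilling
\begin{equation}\label{Slog}
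|S(x,n,c)|\le C\,D(n)\ln^2(e+n),
\end{equation}
for which (\ref{0}), (\ref{0b}) has a positive radial classical solution on some finite interval $[0,T)$ with $n(0,t)\to\infty$ as $t\nearrow T$. In particular, this $S$ satisfies (\ref{S}) for every $\alpha<1-m$.
\end{theo}

Thus, for $m>0$ and $m+\alpha\ne1$, the hypotheses (\ref{D}) and (\ref{S}) exclude blow-up if and only if $m+\alpha>1$. For comparison, the critical line for the Keller-Segel system with signal production is $m+\alpha=2-\frac2d$ (\cite{TW}, \cite{CS}). Taking $\alpha=0$ in Theorem \ref{T2}, we see that every $m\in(0,1)$ admits blow-up with a constant sensitivity matrix. Hence the condition $m>1$ from \cite{W22} cannot be replaced by $m>m_0$ for any $m_0<1$. This is also the fully parabolic no-flux counterpart of the conjecture in \cite{AKK}.

Two questions are not decided here. We do not treat the line $m+\alpha=1$ itself, which contains the case of linear diffusion with an arbitrary bounded matrix $S$. Moreover, our examples do not have positive scalar sensitivities, and for these the threshold may be different.

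\bigskip\noindent{\bf Strategy.}\quad
For Theorem \ref{T1} we let $N$ be the maximum of $n$ up to some time and study only the region $\{n>\frac N2\}$, where $D(n)$ is comparable to the constant $D(N)$. We construct a bounded weight which makes $|\na c|^2$ a dissipated quantity in this region (Section \ref{s4}). For $m\le1$ the weight is a function of $c$, as in \cite{Tao}. For $m>1$ such weights fail, because cells diffuse much faster than the signal. We then use a heat potential of $|\na c|^2$ with diffusivity $D(N)$. It is controlled through a localized functional (Section \ref{s3}) inspired by the multiplicative couplings in \cite{W22}. Two iterations then show that $n\le\frac78N$ if $N$ is large, which is absurd (Section \ref{s5}).

The difficulty in Theorem \ref{T2} is that strong aggregation depletes the signal, which switches off the aggregation. We avoid this regime by varying the data, in the spirit of the threshold solutions in \cite{NST}. If no solution blew up, one of them would touch a certain scale-invariant barrier without crossing it. Below that barrier the signal is not depleted, and we can show that touching is impossible (Section \ref{s7}). Theorem \ref{T3} rests on an explicit ansatz (Section \ref{s8}).

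\section{Regularized problems and crude bounds}\label{s2}
For $\eps\in(0,1)$ we choose a positive $D_\eps\in C^2([0,\infty))$ with $D\le D_\eps\le D+\eps$ and $D_\eps=D$ on $[1,\infty)$. We also put $S_\eps:=\xi_\eps(x)S$, where $\xi_\eps\in C_0^\infty(\Omega;[0,1])$ and $\xi_\eps\to1$ pointwise as $\eps\searrow0$. If $D\in C^2([0,\infty))$ is positive and $S$ is scalar, we simply take $D_\eps:=D$ and $S_\eps:=S$. In both cases the boundary condition for $n$ reduces to $\partial_\nu n=0$, and the standard local theory applies (\cite{Amann}, \cite{W12}, \cite{W15}).

\begin{lem}\label{loc}
The problem (\ref{0}), (\ref{0b}) with coefficients $D_\eps,S_\eps$ has a classical solution on a maximal interval $[0,T_\eps)$. Its components $n_\eps\ge0$, $c_\eps\ge0$ and $u_\eps$ belong to $C^0(\bom\times[0,T_\eps))\cap C^{2,1}(\bom\times(0,T_\eps))$, and $c_\eps\in L^\infty_{loc}([0,T_\eps);W^{1,\infty}(\Omega))\cap C^0([0,T_\eps);W^{1,2}(\Omega))$. If $T_\eps<\infty$, then $n_\eps$ is unbounded. Moreover,
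\begin{equation}\label{basic}
\io n_\eps(\cdot,t)=\io n_0,\qquad c_\eps\le K:=1+\|c_0\|_{L^\infty(\Omega)},\qquad
\int_0^{T_\eps}\!\!\io|\na c_\eps|^2\le\frac12\io c_0^2 .
\end{equation}
\end{lem}

The usual extensibility criterion also involves norms of $c_\eps$ and $u_\eps$. These stay bounded along with $n_\eps$, by the semigroup estimates used in Lemma \ref{crude} below. We shall also need the classical bounds for the Neumann heat kernel $p$ of $\Omega$ (see e.g.~\cite[Lemma 2.2]{SWY2}):
\begin{equation}\label{kernel}
p(s,x,\xi)+\sqrt s\,|\na_xp(s,x,\xi)|\le Cs^{-\frac d2}e^{-\frac{|x-\xi|^2}{Cs}}
\qquad\mbox{for }s\in(0,1]\mbox{ and }x,\xi\in\bom .
\end{equation}

Until the end of Section \ref{s5} we assume that $\beta:=m+\alpha-1>0$. We fix $\eps$ and $T\in(0,T_\eps)$, drop the index $\eps$, and put
\[
N:=\max_{\bom\times[0,T]}n,\qquad \Lambda:=D(N),\qquad r_N:=N^{-\frac1d},\qquad
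U:=\max_{\bom\times[0,T]}|u|,\qquad V:={\bf 1}_{\{n>\frac N2\}}|\na c|^2 .
\]
We suppose that $N\ge N_0$. The number $N_0\ge16+4\|n_0\|_{L^\infty(\Omega)}$ will be enlarged finitely many times, and our goal is a contradiction. Neither $N_0$ nor any constant $C$ depends on $\eps$, $T$ or $N$. We write
\[
X\preceq Y\quad\mbox{if for each $\eta>0$ there is $C(\eta)>0$ such that }X\le C(\eta)N^\eta\,Y,
\]
where $C(\eta)$ is also independent of the points, radii, times and levels involved. From (\ref{D}) and (\ref{S}) we obtain
\begin{equation}\label{DS}
N^{m-1}\preceq\Lambda\preceq N^{m-1},\qquad
\frac\Lambda C\le D\le C\Lambda\ \mbox{ on }[\tfrac N2,N],\qquad |nS|\le C(1+n)^{1-\alpha}.
\end{equation}

\begin{lem}\label{crude}
We have $U\preceq r_N^{-1}$, and $|\na c|\le CN$ in $\Omega\times(0,T)$.
\end{lem}
\proof
For the first claim we may assume $d=3$. Let $q>\frac32$ and $\theta\in(\frac3{2q},1)$. The smoothing properties of the Stokes semigroup (\cite{Giga}, \cite{W15}) provide $\lambda>0$ such that
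\[
\|u(\cdot,t)\|_{L^\infty(\Omega)}\le C+C\int_0^ts^{-\theta}e^{-\lambda s}\|n(\cdot,t-s)\|_{L^q(\Omega)}\,ds\le CN^{1-\frac1q},
\]
where we used (\ref{basic}). Taking $q$ close to $\frac32$ gives the claim. In particular, $U\le CN$.

Next, let $G$ be the supremum of $|\na c|$ over $\Omega\times(0,T)$. For $\tau\in(0,1)$, Duhamel's formula on $((t-\tau)_+,t)$ gives $G\le C\tau^{-1/2}+C\tau^{1/2}(N+UG)$. We choose $\tau^{1/2}$ to be a small multiple of $\frac1N$.
\qed

\section{Localized estimates for $\na c$ when $m>1$}\label{s3}
In this section $m>1$. We fix $x_0\in\bom$ and $r\in(0,r_N]$, and let
\[
\zeta(x):=e^{-|x-x_0|/r},\qquad R:=U+\frac1r,\qquad W(t):=\io\zeta\big(1+|\na c|^2+nc^2\big).
\]
Then $|\na\zeta|\le\zeta/r$ and $\io\zeta\le Cr^d$, and Lemma \ref{crude} shows that $R\preceq\frac1r$. Our first estimate uses only the signal equation.

\begin{lem}\label{L31}
For each interval $J\subset(0,T)$ with $|J|\le2r^2$ we have $\int_JW\preceq r^d$.
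\end{lem}
\proof
Testing the second equation in (\ref{0}) by $\zeta c$ yields
\[
\frac12\frac d{dt}\io\zeta c^2+\io\zeta\big(|\na c|^2+nc^2\big)
=-\io c\,(\na\zeta+\zeta u)\cdot\na c\le\frac12\io\zeta|\na c|^2+CR^2r^d .
\]
It remains to integrate over $J$.
\qed

To obtain information at fixed times, we couple $|\na c|^2$ to $c^2h(n)$, where $h$ is concave and $h'=\frac1D$ at large densities. The terms containing $\na n\cdot\na c$ then cancel there, whatever $S$ may be.

\begin{lem}\label{L32}
For all $t\in(0,T]$,
\begin{equation}\label{3.1}
\io\zeta|\na c(\cdot,t)|^2+\int_{(t-r^2)_+}^t\io\zeta n|\na c|^2\preceq r^{d-2}\Big(1+\frac{Nr^2}\Lambda\Big).
\end{equation}
\end{lem}
\proof
Fix $s_1\ge1$ such that $\frac{m-1}2\le\frac{sD'(s)}{D(s)}\le2(m-1)$ for $s\ge s_1$. With $b:=D'(s_1)/D^3(s_1)$, define $h\in C^2([0,\infty))$ by
\[
h(0)=0,\qquad h''=-bD\ \mbox{ on }[0,s_1],\qquad h'=\frac1D\ \mbox{ on }[s_1,\infty).
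\]
Then $h$ is increasing and concave, $h(s)\le Cs$, and $h(N)\preceq1+\frac N\Lambda$.

Put $y:=h'D$ and $\omega:=-h''D$. On $[0,s_1]$ we have $y^2/\omega=(h')^2/b$ and $(h'')^2/\omega=b$. On $[s_1,\infty)$ we have $y=1$ and $\omega=D'/D$. Since $s^{-\alpha}/D(s)\to0$ as $s\to\infty$, it follows that for each $\delta>0$ and all $s\ge0$,
\begin{equation}\label{3.2}
\frac{y^2(s)}{\omega(s)}\le C(1+s),\qquad
h'(s)(1+s)^{1-\alpha}+\frac{(h''(s))^2}{\omega(s)}(1+s)^{2-2\alpha}\le\delta s+C(\delta).
\end{equation}
Moreover, $Z(s):=\int_0^s(y-1)$ is bounded. All these bounds are uniform in $\eps$.

We test the signal equation by $-\na\cdot(\zeta\na c)$. As $\partial_\nu c=0$, no boundary terms arise, and
\begin{equation}\label{3.3}
\frac12\frac d{dt}\io\zeta|\na c|^2+\frac12\io\zeta|\Delta c|^2+\io\zeta n|\na c|^2
\le-\io\zeta c\,\na n\cdot\na c+CR^2W .
\end{equation}
On the other hand, the first two equations in (\ref{0}) and the no-flux condition give
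\begin{equation}\label{3.4}
-\frac12\frac d{dt}\io\zeta c^2h(n)+\frac12\io\zeta c^2\omega(n)|\na n|^2=\io\zeta c\,\na n\cdot\na c+I_1+\dots+I_5,
\end{equation}
where
\begin{align*}
I_1&:=\io h(n)\Big(\zeta nc^2-\zeta c\Delta c-\frac12c^2u\cdot\na\zeta\Big),&
I_2&:=\frac12\io c^2y(n)\na n\cdot\na\zeta,\\
I_3&:=-\frac12\io\zeta c^2h''(n)\na n\cdot nS\na c,&
I_4&:=-\io h'(n)\Big(\frac12c^2\na\zeta+\zeta c\na c\Big)\cdot nS\na c,\\
I_5&:=\io\zeta c\,\na Z(n)\cdot\na c=-\io Z(n)\na\cdot(\zeta c\na c).
\end{align*}
Using Young's inequality, $h^2(n)\le Ch(N)n$, (\ref{DS}) and (\ref{3.2}) with small $\delta$, we estimate
\begin{align*}
I_1+I_5&\le\frac12\io\zeta|\Delta c|^2+C\big(h(N)+R^2\big)W,\\
I_2+I_3&\le\frac12\io\zeta c^2\omega(n)|\na n|^2+\frac14\io\zeta n|\na c|^2+CR^2W,\\
I_4&\le\frac14\io\zeta n|\na c|^2+CR^2W .
\end{align*}
Adding (\ref{3.3}) and (\ref{3.4}) therefore shows that
\begin{equation}\label{3.5}
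\frac d{dt}\io\zeta\big(|\na c|^2-c^2h(n)\big)+\io\zeta n|\na c|^2\le C\big(h(N)+R^2\big)W .
\end{equation}
If $t\le2r^2$, let $t_0:=0$. Otherwise, use Lemma \ref{L31} to pick $t_0\in(t-2r^2,t-r^2)$ with $W(t_0)\preceq r^{d-2}$. In both cases $\io\zeta|\na c(\cdot,t_0)|^2\preceq r^{d-2}$. We integrate (\ref{3.5}) over $(t_0,t)$ and use Lemma \ref{L31} together with $0\le\io\zeta c^2h(n)\le Ch(N)r^d$. This gives (\ref{3.1}).
\qed

The two parts of (\ref{3.1}) combine to a Morrey-type bound for $V$ on the short time intervals that correspond to the diffusivity $\Lambda$.

\begin{lem}\label{L33}
For all $t\in(0,T]$ we have $\displaystyle\Lambda\int_{(t-r^2/\Lambda)_+}^t\io\zeta V\preceq r^d$.
\end{lem}
\proof
We may assume $\Lambda\ge1$. If $Nr^2\le\Lambda$, we use $V\le|\na c|^2$ and the bound for the first term in (\ref{3.1}). If $Nr^2>\Lambda$, we use $V\le\frac2Nn|\na c|^2$ and the bound for the second.
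\qed

\section{A weight adapted to the largest densities}\label{s4}
We now return to arbitrary $m$. The following weight is comparable to $1$, and yet its evolution produces the dissipative term $\Lambda V$, up to a factor that is negligible against powers of $N$.

\begin{lem}\label{L41}
Let $\delta\in(0,\frac14)$. There exist numbers $\kappa>0$ and $\mu>0$ with $\frac1\mu\preceq1$, and a function $g$ with $1\le g\le2$ and $\partial_\nu g=0$ on $\pO$, such that a.e.~in $\Omega\times(0,T)$,
\begin{equation}\label{4.1}
g_t+u\cdot\na g-\kappa\Delta g+\frac{(\kappa+\Lambda)^2}{64\delta\Lambda}|\na g|^2+\mu\Lambda V\le8\delta\Lambda r_N^{-2}.
\end{equation}
\end{lem}
\proof
First let $m\le1$, so that $\Lambda\preceq1$. We take $\kappa:=1$, $\theta:=\Lambda(1+\Lambda)^{-2}$ and $g:=1+\delta\theta K^{-2}c^2$. Then
\[
g_t+u\cdot\na g-\Delta g\le-2\delta\theta K^{-2}|\na c|^2
\qquad\mbox{and}\qquad|\na g|^2\le4\delta^2\theta^2K^{-2}|\na c|^2 .
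\]
Hence (\ref{4.1}) holds with $\mu:=\delta K^{-2}(1+\Lambda)^{-2}$.

Now let $m>1$. Since $V$ is bounded, the problem
\[
\psi_t=\Lambda\big(\Delta\psi-r_N^{-2}\psi+V\big),\qquad\partial_\nu\psi|_{\pO}=0,\qquad\psi|_{t=0}=0
\]
has a nonnegative strong solution, which lies in $W^{2,1}_q(\Omega\times(0,T))$ for all $q<\infty$. Duhamel's formula over a time interval of length $r_N^2/\Lambda$ shows that
\[
\psi(x_0,t)\le\frac1e\sup\psi+\Lambda\int_0^{\min\{t,r_N^2/\Lambda\}}\io p(\Lambda s,x_0,\xi)V(\xi,t-s)\,d\xi\,ds .
\]
We split the last term according to $\Lambda s\in(\frac{r^2}4,r^2]$, where $r=2^{-j}r_N$ and $j\ge0$. On each such piece, (\ref{kernel}) gives $p\le Cr^{-d}\zeta$, so that its contribution is $\preceq1$ by Lemma \ref{L33}. By Lemma \ref{crude}, this contribution is also at most $r^2\sup V\le C4^{-j}N^2$. Using the first bound for $2^j\le N$ and the second for $2^j>N$, we obtain
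\[
H:=1+\sup\psi\preceq\ln N\preceq1 .
\]
Let $\kappa:=\Lambda$, $z:=2-\frac\psi H\in[1,2]$ and $g:=1+\delta z^2$. Then
\begin{align*}
g_t+u\cdot\na g-\Lambda\Delta g
&=\frac{2\delta\Lambda z}H\big(r_N^{-2}\psi-V\big)-2\delta\Lambda|\na z|^2+2\delta z\,u\cdot\na z\\
&\le4\delta\Lambda r_N^{-2}-\frac{2\delta\Lambda}HV-\delta\Lambda|\na z|^2+\frac{4\delta U^2}\Lambda .
\end{align*}
As $m>1$, Lemma \ref{crude} gives $U\le\Lambda r_N^{-1}$ for large $N_0$. Since $|\na g|^2\le16\delta^2|\na z|^2$, we arrive at (\ref{4.1}) with $\mu:=\frac{2\delta}H$.
\qed

We apply this weight to the truncations of $n$. For $k\in[\frac N2,N]$ let
\[
w_k:=(n-k)_+,\qquad Y(k):=\int_0^T\!\!\int_{\{n>k\}}|\na c|^2 .
\]
By (\ref{basic}), $|\{w_k(\cdot,t)>0\}|\le\frac2N\io n_0\le\frac12|\Omega|$. The Sobolev and H\"older inequalities thus give
\begin{equation}\label{sob}
\io w_k^2\le Cr_N^2\io|\na w_k|^2,\qquad
\io w_k^{2+\frac4d}\le C\Big(\io w_k^2\Big)^{\frac2d}\io|\na w_k|^2 .
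\end{equation}

\begin{lem}\label{L42}
For all $k\in[\frac N2,N]$,
\begin{equation}\label{4.2}
\sup_{t\in(0,T)}\io w_k^2+\Lambda\int_0^T\!\!\io|\na w_k|^2+\Lambda\int_0^T\!\!\io w_k^2|\na c|^2
\preceq\frac{N^{2-2\alpha}}\Lambda\,Y(k).
\end{equation}
\end{lem}
\proof
Write $w:=w_k$. Since $\na\cdot u=0$ and $\partial_\nu g=0$, integration by parts gives
\begin{align*}
\frac d{dt}\io gw^2&=\io w^2\big(g_t+u\cdot\na g-\kappa\Delta g\big)-2\io gD(n)|\na w|^2\\
&\quad-2\io\big(\kappa+D(n)\big)w\na w\cdot\na g+2\io(g\na w+w\na g)\cdot nS\na c .
\end{align*}
All integrands vanish outside $\{n>k\}$, where by (\ref{DS}) we have $\frac\Lambda C\le D(n)\le C\Lambda$ and $|nS|\le CN^{1-\alpha}$. Young's inequality and (\ref{4.1}) hence provide $C_1>0$, independent of $\delta$, such that
\begin{align*}
&\frac d{dt}\io gw^2+\frac\Lambda{C_1}\io|\na w|^2+\mu\Lambda\io w^2|\na c|^2\\
&\qquad\le\Big(C_1-\frac1{64\delta}\Big)\frac{(\kappa+\Lambda)^2}\Lambda\io w^2|\na g|^2
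+8\delta\Lambda r_N^{-2}\io w^2+C_1\frac{N^{2-2\alpha}}\Lambda\int_{\{n>k\}}|\na c|^2 .
\end{align*}
We fix $\delta$ so small that the first term on the right is nonpositive and that, by (\ref{sob}), the second is at most $\frac\Lambda{2C_1}\io|\na w|^2$. As $w(\cdot,0)=0$ and $\frac1\mu\preceq1$, an integration yields (\ref{4.2}).
\qed

\section{An $L^\infty$ bound for $n$ by two iterations}\label{s5}
The first iteration is linear, and it draws its gain from the positivity of $\beta$.

\begin{lem}\label{L51}
Let $J$ be a positive integer. If $N_0=N_0(J)$ is large, then $Y(\frac34N)\le CN^{-J\beta}$.
\end{lem}
\proof
For $\frac N2\le k<l\le N$, (\ref{4.2}) and (\ref{DS}) imply that
\[
Y(l)\le\frac1{(l-k)^2}\int_0^T\!\!\io w_k^2|\na c|^2\preceq\frac{N^{2-2\alpha}}{\Lambda^2(l-k)^2}Y(k)
\preceq N^{-2\beta}\frac{N^2}{(l-k)^2}Y(k).
\]
If $l-k=\frac N{4J}$ and $N_0$ is large, we therefore have $Y(l)\le N^{-\beta}Y(k)$. We apply this $J$ times, starting from $Y(\frac N2)\le\frac12\io c_0^2$, which holds by (\ref{basic}).
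\qed

Since $J$ is arbitrary, any polynomial loss is affordable in the second iteration, which is of De Giorgi type.

\begin{lem}\label{L52}
There is $C>0$ such that for all $\eps\in(0,1)$ we have $T_\eps=\infty$ and
\begin{equation}\label{5.1}
n_\eps+|\na c_\eps|+|u_\eps|\le C\qquad\mbox{in }\Omega\times(0,\infty).
\end{equation}
\end{lem}
\proof
Suppose that $N\ge N_0$. By Lemma \ref{crude}, (\ref{sob}) and (\ref{4.2}), there is $B=B(d,m,\alpha)>0$ such that for $\frac N2\le k<l\le N$,
\[
Y(l)\le\frac{CN^2}{(l-k)^{2+\frac4d}}\int_0^T\!\!\io w_k^{2+\frac4d}\le\frac{N^B}{(l-k)^{2+\frac4d}}\,Y^{1+\frac2d}(k).
\]
Let $k_j:=\frac78N-2^{-j}\frac N8$, so that $k_0=\frac34N$ and $k_{j+1}-k_j\ge2^{-j}$. With $b:=2^{2+4/d}$ we obtain
\[
Y(k_{j+1})\le N^Bb^j\,Y^{1+\frac2d}(k_j)\qquad\mbox{for all }j\ge0 .
\]
By the standard lemma on such recursions (\cite[Lemma II.5.6]{LSU}), $Y(k_j)\to0$ provided that $Y(k_0)\le N^{-Bd/2}b^{-d^2/4}$. For large $N_0$ this follows from Lemma \ref{L51} with $J\beta>\frac{Bd}2$.

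Hence $Y(\frac78N)=0$, and (\ref{4.2}) shows that $n\le\frac78N$ in $\Omega\times(0,T)$. This contradicts the definition of $N$. Consequently $n_\eps\le N_0$ in $\Omega\times(0,T_\eps)$, and thus $T_\eps=\infty$. The proof of Lemma \ref{crude}, with $N_0$ in place of $N$, gives the remaining bounds.
\qed

\section{Global existence and large time behavior}\label{s6}
We write $\cD(s):=\int_0^sD$ and use the following solution concept.

\begin{defi}\label{weak}
Let $n\ge0$, $c\ge0$ and $u$ be bounded, with $\cD(n),c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ and $u\in L^2_{loc}([0,\infty);W_0^{1,2}(\Omega)\cap L^2_\sigma(\Omega))$. We call $(n,c,u)$ a {\em global weak solution} of (\ref{0}), (\ref{0b}) if
\begin{align*}
\int_0^\infty\!\!\io n\varphi_t+\io n_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big(\na\cD(n)-nS(x,n,c)\na c-nu\big)\cdot\na\varphi,\\
\int_0^\infty\!\!\io c\varphi_t+\io c_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big((\na c-cu)\cdot\na\varphi+nc\varphi\big),\\
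\int_0^\infty\!\!\io u\cdot\psi_t+\io u_0\cdot\psi(\cdot,0)&=\int_0^\infty\!\!\io\big(\na u:\na\psi-n\na\phi\cdot\psi\big)
\end{align*}
for all $\varphi\in C_0^\infty(\bom\times[0,\infty))$ and all solenoidal $\psi\in C_0^\infty(\Omega\times[0,\infty);\R^d)$.
\end{defi}

\proofof{T1}
Put $\cD_\eps(s):=\int_0^sD_\eps$ and
\[
\Psi_\eps(s):=\int_{\onz}^s\big(\cD_\eps(\xi)-\cD_\eps(\onz)\big)d\xi,\qquad E_\eps(t):=\io\Psi_\eps(n_\eps).
\]
Testing the first equation by $\cD_\eps(n_\eps)$ and using (\ref{5.1}), we find that
\begin{equation}\label{6.1}
E_\eps'+\frac12\io|\na\cD_\eps(n_\eps)|^2\le C\io|\na c_\eps|^2\le C .
\end{equation}
By (\ref{basic}), $\na\cD_\eps(n_\eps)$ is thus bounded in $L^2(\Omega\times(0,\infty))$, and $\partial_tn_\eps$ is bounded in $L^2_{loc}([0,\infty);(W^{1,2}(\Omega))^\star)$. Along a sequence $\eps\searrow0$ we therefore have $n_\eps\to n$ weakly-$\star$ in $L^\infty$ and strongly in $C^0_{loc}([0,\infty);(W^{1,2}(\Omega))^\star)$. Since $\cD_\eps\to\cD$ uniformly, it follows that for each $T>0$,
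\[
\int_0^T\!\!\io(n_\eps-n)\big(\cD(n_\eps)-\cD(n)\big)\to0 .
\]
As $\cD$ is strictly increasing, $n_\eps\to n$ a.e.~along a subsequence.

The signal equation is a heat equation with bounded source. We may hence assume that $c_\eps\to c$ locally uniformly and $\na c_\eps\to\na c$ in $L^2_{loc}(\bom\times[0,\infty))$. By linearity of the Stokes system, $u_\eps\to u$ locally uniformly and in $L^2_{loc}([0,\infty);W^{1,2}(\Omega))$. The limit is a weak solution which inherits (\ref{5.1}). If $D_\eps=D$ and $S_\eps=S$, it is the classical solution from Lemma \ref{loc}.

It remains to prove (\ref{conv}). Convexity, mass conservation and the Poincar\'e inequality yield
\[
E_\eps\le\io\big(\cD_\eps(n_\eps)-\overline{\cD_\eps(n_\eps)}\big)(n_\eps-\onz)\le C\|\na\cD_\eps(n_\eps)\|_{L^2(\Omega)} .
\]
Let $\Psi:=\lim\Psi_\eps$ and $E:=\io\Psi(n)$. Then $E\in L^2((0,\infty))$, and by (\ref{6.1}) we have $E(t)\le E(s)+C(t-s)$ for a.e.~$s<t$. Hence $E(t)\to0$ as $t\to\infty$ outside a null set. Since $n$ is bounded and $\Psi(s)>0$ for $s\neq\onz$, this gives $n(\cdot,t)\to\onz$ in each $L^p(\Omega)$. The null set can be removed because $n$ is weakly continuous in time.

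Next, $\frac d{dt}\io c\le-\onz\io c+K\|n-\onz\|_{L^1(\Omega)}$, so that $\io c\to0$. As $\na c$ is bounded, $c\to0$ uniformly. The force in the Stokes system may be replaced by $(n-\onz)\na\phi$, which tends to zero in $L^2(\Omega)$. Thus $\|u\|_{L^\infty(\Omega)}\le C\|A^\vartheta u\|_{L^2(\Omega)}\to0$. Finally, $c$ and $nc+u\cdot\na c$ now both decay uniformly, so Duhamel's formula on $(t-1,t)$ shows that $\na c\to0$ uniformly.
\qed

\section{Blow-up in the repulsive prototype}\label{s7}
In this section $\Omega=B_1(0)$, $u\equiv0$, and $m,\alpha$ are as in Theorem \ref{T2}. We consider the Neumann problem for
\begin{equation}\label{7.0}
n_t=\na\cdot\big(D(n)\na n+\chi(n)\na c\big),\qquad c_t=\Delta c-nc,
\end{equation}
with $D(s)=(1+s)^{m-1}$ and $\chi(s)=s(1+s)^{-\alpha}$. We abbreviate
\[
\sigma:=1-\alpha\in(m,1],\qquad\gamma:=\sigma-m\in(0,1),\qquad a:=\frac2{1+\gamma}\in(1,2),
\]
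and note that $a\gamma=2-a$ and $a+a\sigma=2+am$.

The diffusion matrix in (\ref{7.0}) is triangular. By \cite[Sections 14 and 15]{Amann}, (\ref{7.0}) generates a local semiflow in $W^{1,q}(\Omega;\R^2)$ for $q>d$. In particular, solutions are unique, smooth for $t>0$, and depend continuously on the data. Positivity and radial symmetry are preserved, and a solution can cease to exist only if $n$ becomes unbounded.

For radial solutions we use the mass accumulation function from \cite{JL},
\begin{equation}\label{7.1}
M(r,t):=\int_0^r\rho^{d-1}n(\rho,t)\,d\rho,\qquad\mbox{which satisfies}\qquad
M_t=r^{d-1}\big(D(n)n_r+\chi(n)c_r\big).
\end{equation}
Let $\mu:=M(1,t)$, so that $\overline n=d\mu$. Let $z$ be the solution of $\Delta z=n-d\mu$ with $\partial_\nu z=0$ and $\overline z=0$. Thus $z_r=r^{1-d}(M-\mu r^d)$. We always take $n_0$ smooth, positive and radial, and we choose
\begin{equation}\label{7.2}
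c_0:=e^{z(\cdot,0)} .
\end{equation}
Given $L\ge2$, we call such a solution {\em $L$-confined} if it exists beyond $t=1$ and
\begin{equation}\label{7.3}
M(r,t)\le Lr^{d-a}\qquad\mbox{for all }r\in(0,1]\mbox{ and }t\in[0,1].
\end{equation}
Constants $C$ in this section depend only on $d$, $m$ and $\alpha$.

\subsection{The signal gradient of confined solutions}
For confined solutions of small mass, the signal behaves as in a parabolic-elliptic system. No pointwise bound for $n$ is needed to see this.

\begin{lem}\label{L71}
Let $L\ge2$, and let $\mu$ be sufficiently small depending on $L$. Then each $L$-confined solution satisfies
\begin{equation}\label{7.4}
\frac12M-r^{d-a}\le r^{d-1}c_r\le2M+r^{d-a}\qquad\mbox{in }(0,1]\times[0,1].
\end{equation}
\end{lem}
\proof
Choose $b\in(a,2)$ so close to $a$ that
\begin{equation}\label{7.5}
bm\le a,\qquad2b-2\le a,\qquad b+b\sigma-2\le a .
\end{equation}
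This is possible because all three inequalities are strict for $b=a$. Interpolating between (\ref{7.3}) and $M\le\mu$ gives $M\le\delta r^{d-b}$, where $\delta=\delta(L,\mu)\ge\mu$ tends to zero as $\mu\to0$. In particular, $|z_r|\le\delta r^{1-b}$.

Let $w:=\ln c$ and $y:=w-z$. Then $w_t=\Delta w+|\na w|^2-n$, and $z_{rt}=D(n)n_r+\chi(n)c_r$ by (\ref{7.1}). Therefore $y_t-\Delta y$ differs only by a function of $t$ from
\[
F:=|\na w|^2-\cD(n)+f,\qquad\mbox{where}\quad f(r,t):=\int_r^1\chi(n)c_\rho\,d\rho .
\]
Since $y(\cdot,0)=0$ by (\ref{7.2}), it follows that
\begin{equation}\label{7.6}
\na y(\cdot,t)=\int_0^t\na e^{s\Delta}F(\cdot,t-s)\,ds .
\end{equation}
In particular, $t\mapsto\sup_rr^{a-1}|y_r(r,t)|$ is continuous and vanishes at $t=0$.

Let $\kappa\in(0,\frac14)$ be a small number to be fixed below, let $\delta\le\kappa$, and suppose that
\begin{equation}\label{7.7}
|y_r|\le\kappa r^{1-a}\qquad\mbox{in }(0,1]\times[0,t_1]
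\end{equation}
for some $t_1\le1$. We work on this time interval. There $|w_r|\le2\kappa r^{1-b}$, and so $|\na w|^2\le4\kappa^2r^{-a}$ by (\ref{7.5}). Since $\overline w(0)=0$ and $\overline w'=\overline{|\na w|^2}-d\mu$, we get $|w|\le C\kappa$. Hence $\frac12\le c\le2$ if $\kappa$ is small.

Next, $\chi(n)\le n^\sigma$, and H\"older's inequality gives $\int_\rho^{\min\{2\rho,1\}}n^\sigma\le C\delta^\sigma\rho^{1-b\sigma}$. Summing over dyadic intervals and using (\ref{7.5}), we obtain $|f|\le C\delta^\sigma r^{-a}$.

Finally, let $x\in\bom$ and $\ell>0$. The ball $B_\ell(x)$ covers at most the fraction $C(\frac\ell{|x|+\ell})^{d-1}$ of any sphere centered at the origin. Thus
\[
\ell^{-d}\int_{\Omega\cap B_\ell(x)}n\le C\delta\,\ell^{-1}(|x|+\ell)^{1-b}.
\]
As $\cD(n)\le n^m/m$, H\"older's inequality and (\ref{7.5}) now show that altogether
\[
\ell^{-d}\int_{\Omega\cap B_\ell(x)}|F|\le C(\kappa^2+\delta^m)\,\ell^{-m}(|x|+\ell)^{m-a}.
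\]
The right-hand side decreases in $\ell$. We insert (\ref{kernel}) into (\ref{7.6}) and sum over the balls with radii $\ell=2^j\sqrt s$. Because $m<1<a$, this gives
\[
|\na y(x,t)|\le C(\kappa^2+\delta^m)\int_0^\infty s^{-\frac{1+m}2}\big(|x|+\sqrt s\big)^{m-a}ds\le C(\kappa^2+\delta^m)|x|^{1-a}.
\]
We choose first $\kappa$ and then $\mu$ so small that $C(\kappa^2+\delta^m)\le\frac\kappa2$. By continuity, (\ref{7.7}) then holds with $t_1=1$. Now (\ref{7.4}) follows from
\[
r^{d-1}c_r=c\,\big(M-\mu r^d+r^{d-1}y_r\big),
\]
because $\frac12\le c\le2$ and $2(\mu+\kappa)\le1$.
\qed

\subsection{No contact with the barrier at late times}
A confined solution cannot keep a small mass concentrated for long.

\begin{lem}\label{L72}
Let $L\ge2$, and let $\mu$ be sufficiently small depending on $L$. Then each $L$-confined solution satisfies $M\le r^{d-a}$ in $(0,1]\times[\frac12,1]$.
\end{lem}
\proof
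Fix $\kappa\in(0,1)$ with $3L(2\kappa)^\gamma\le\frac12$, and let $r_\star:=\kappa^{1/a}$ and $\widehat n(r):=\kappa r^{-a}$. On $(0,r_\star]$ we have $\widehat n\ge1$, and hence
\[
\widehat nD(\widehat n)\ge\frac12\qquad\mbox{and}\qquad
\frac{\chi(\widehat n)}{\widehat nD(\widehat n)}=(1+\widehat n)^\gamma\le(2\kappa)^\gamma r^{a-2}.
\]
Since $c_r\le3Lr^{1-a}$ by (\ref{7.4}), it follows that
\begin{equation}\label{7.8}
r^{d-1}\big(D(\widehat n)\widehat n_r+\chi(\widehat n)c_r\big)\le r^{d-2}\,\widehat nD(\widehat n)\Big(\frac12-a\Big)\le-\frac14r^{d-2}.
\end{equation}
Let $\theta:=\frac{d-2}{d-a}\in(0,1)$, and let $q\ge0$ solve $q'=-\frac18(q/L)^\theta$ with $q(0)=\mu$. If $\mu$ is small, then $q$ vanishes for $t\ge\frac12$, and $\mu\le\frac\kappa{d-a}r_\star^{d-a}$. For $\eta>0$ we compare $M$ with
\[
\widehat M(r,t):=\eta+q(t)+\frac\kappa{d-a}r^{d-a}.
\]
As $M\le\mu$, we have $M<\widehat M$ at $t=0$ and for $r\ge r_\star$, and clearly also at $r=0$.

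At a first contact point we would have $n=\widehat n$, $n_r\le\widehat n_r$ and $M_t\ge q'$. Also $q\le M\le Lr^{d-a}$ there, so that $q'\ge-\frac18r^{d-2}$. This contradicts (\ref{7.1}) and (\ref{7.8}). Hence $M<\widehat M$ throughout. We let $\eta\searrow0$ and note that $\kappa<d-a$.
\qed

\subsection{No contact with the barrier at early times}
If $L$ is large, then a solution which reaches the barrier is forced across it by an inward travelling wave.

\begin{lem}\label{L73}
There is $L\ge2$ such that, for all sufficiently small $\mu$, each $L$-confined solution satisfies $M<Lr^{d-a}$ in $(0,1]\times[0,\frac12]$.
\end{lem}
\proof
We shall choose $L$ large and then $\mu$ small. Suppose that $M(r_0,t_0)=Lr_0^{d-a}$ with $t_0\le\frac12$. Then $r_0^{d-a}\le\mu/L$, so that $r_0$ and $\lambda:=r_0^a$ are small with $\mu$. With $s_\rho:=\rho^d/d$, define
\[
v(s_\rho,\tau):=r_0^{a-d}M\big(r_0\rho,\,t_0+r_0^{a\sigma}\tau\big),\qquad0<\rho\le2,\quad0\le\tau\le L .
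\]
For small $\mu$ this only involves $r<1$ and $t<1$. The function $v$ is positive and increasing in $s=s_\rho$, with $v\le L\rho^{d-a}$ and $v(s_1,0)=L$. Since $n=r_0^{-a}v_s$ and $a+a\sigma=2+am$, from (\ref{7.1}) and (\ref{7.4}) we get
\begin{equation}\label{7.9}
v_\tau\ge\rho^{2d-2}(\lambda+v_s)^{m-1}v_{ss}+v_s(\lambda+v_s)^{-\alpha}\Big(\frac v2-2^d\Big).
\end{equation}

\smallskip\noindent\underline{Step 1.}\quad Mass escapes only slowly.

We test (\ref{7.9}) with a fixed nonnegative $\xi\in C_0^\infty((s_1,s_2))$ having integral $1$. After an integration by parts in the first term, H\"older's inequality gives
\[
\frac d{d\tau}\int\xi v\,ds\ge-C\int_{s_1}^{s_2}v_s^m\,ds-C\int_{(s_1,s_2)\cap\{v\le2^{d+1}\}}v_s^\sigma\,ds\ge-CL^m .
\]
Initially $\int\xi v\ge L$. Hence there is $C_1\ge1$ such that
\begin{equation}\label{7.10}
v(s_2,\tau)\ge\frac L2\qquad\mbox{for }0\le\tau\le\tau_1:=\frac{L^{1-m}}{C_1}.
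\end{equation}

\smallskip\noindent\underline{Step 2.}\quad Construction of the wave.

Let $\Phi:\R\to(0,1)$ be the increasing solution of $\Phi'=(\Phi(1-\Phi))^{1/m}$ with $\Phi(0)=\frac18$. Define $k>0$ and $\omega>0$ by
\begin{equation}\label{7.11}
\omega:=\frac km\Big(\frac{Lk}2\Big)^{m-1}=\frac{L(Lk)^{-\alpha}}{64\cdot4^d}.
\end{equation}
Thus $k^{m+\alpha}$ is a fixed multiple of $L^{2-m-\alpha}$, and $k\to\infty$ as $L\to\infty$. With $\rho_0:=\frac1{16}$, let
\[
\omega_0:=\frac18\rho_0^{2d-2}\omega,\qquad\tau_2:=\frac{s_1-s_{\rho_0}}{\omega_0},\qquad
\underline v(s,\tau):=\frac L2\Big\{\Phi\big(k(s-s_1+\omega_0\tau)\big)-\frac18\Big\}.
\]
Since $\tau_2\le CL^{1-m}k^{-m}$, we have $\tau_2\le\tau_1$ for large $L$. On the parabolic boundary of $Q:=[s_{\rho_0},s_2]\times[0,\tau_2]$ we have $\underline v<v$. Indeed, $\underline v\le0$ for $s\le s_1-\omega_0\tau$, and elsewhere on this boundary $\underline v<\frac L2\le v$ by $v(s_1,0)=L$ and (\ref{7.10}).

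\smallskip\noindent\underline{Step 3.}\quad We claim that $\underline v<v$ throughout $Q$.

Write $P:=\underline v_s=\frac{Lk}2\Phi'$. Then
\[
\underline v_\tau=\omega_0P,\qquad P^{m-1}\underline v_{ss}=\omega(1-2\Phi)P,\qquad0<P\le\frac{Lk}2 .
\]
Once $L$ is fixed, $P$ has a positive minimum on $Q$, so that $\lambda\le P$ on $Q$ for small $\mu$. At a first contact point we would have $v_s=P$, $v_{ss}\ge\underline v_{ss}$ and $v_\tau\le\omega_0P$, and also $\Phi>\frac18$ because $v>0$. Dividing (\ref{7.9}) by $P$, we would obtain
\begin{equation}\label{7.12}
\omega_0\ge\rho^{2d-2}\Big(1+\frac\lambda P\Big)^{m-1}\omega(1-2\Phi)+(\lambda+P)^{-\alpha}\Big(\frac{\underline v}2-2^d\Big).
\end{equation}
If $\frac18<\Phi\le\frac14$, then $P\ge Lk/C$. The right-hand side of (\ref{7.12}) is then at least
\[
2\omega_0-C(Lk)^{-\alpha}\ge2\omega_0-\frac{C\omega_0}L,
\]
which exceeds $\omega_0$ for large $L$. If $\Phi>\frac14$, then $\frac12\underline v-2^d\ge\frac L{64}$ for large $L$. By (\ref{7.11}), the right-hand side of (\ref{7.12}) is then at least
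\[
-4^{d-1}\omega+\frac L{64}(Lk)^{-\alpha}=(4^d-4^{d-1})\omega>\omega_0 .
\]
Both cases are contradictory, and the claim follows.

\smallskip
For large $L$ we have $\Phi(k(s_{2\rho_0}-s_{\rho_0}))\ge\frac12$. Step 3 therefore gives $v(s_{2\rho_0},\tau_2)>\frac3{16}L$. But $v(s_{2\rho_0},\tau_2)\le8^{a-d}L\le\frac L8$, because $d-a>1$. This is the desired contradiction.
\qed

\subsection{Proof of Theorem \ref{T2}}
\proofof{T2}
Take $L$ from Lemma \ref{L73}, and let $\mu<1$ be so small that Lemmas \ref{L71}--\ref{L73} apply. Pick $r_1\in(0,1)$ with $\frac\mu2r_1^{a-d}>L$, and a nonnegative radial $\psi\in C_0^\infty(B_{r_1}(0))$ with $\int_0^1r^{d-1}\psi\,dr=\mu$. For $\theta\in[0,\frac12]$ let
\[
n_0:=(1-\theta)d\mu+\theta\psi,
\]
and define $c_0$ by (\ref{7.2}). Assume that all the corresponding solutions exist beyond $t=1$. By continuous dependence,
\[
\mathcal Q(\theta):=\sup_{r\in(0,1],\,t\in[0,1]}r^{a-d}M(r,t)
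\]
is then continuous in $\theta$. The supremum is attained, since $r^{a-d}M\le r^a\sup n$ tends to zero as $r\to0$.

For $\theta=0$ we have $n\equiv d\mu$, so that $\mathcal Q(0)=\mu<L$. On the other hand, $\mathcal Q(\frac12)>L$ by the choice of $r_1$. Hence $\mathcal Q(\theta)=L$ for some $\theta$. The associated solution is $L$-confined and attains equality in (\ref{7.3}) at some point. By Lemmas \ref{L72} and \ref{L73} this is impossible. Therefore one of the solutions blows up at a time $T\le1$.
\qed

\section{Blow-up under a logarithmic excess of taxis}\label{s8}
We finally prescribe an exploding pair $(n,c)$ which solves the signal equation, and then read off a sensitivity from the first equation.

Let $\varphi$ be the first nonconstant radial Neumann eigenfunction in $\Omega=B_1(0)$, with $-\Delta\varphi=\lambda\varphi$ and $\varphi(0)=1$. Then $\varrho:=\frac18(1-\varphi)$ takes values in $[0,\frac14]$. It is comparable to $r^2$, and $\varrho_r$ is comparable to $r(1-r)$. Fix $T:=\frac14$ and an integer $j\ge7$ with $\frac2j<m$. For $t\in[-T,2T]$ let
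\[
\theta(t):=(T-t)_+^j,\qquad s:=\varrho(r)+\theta(t)\le\frac12,\qquad\Phi(s):=\frac1{\ln\frac1s},\quad\Phi(0):=0 .
\]
We shall use that
\[
\Phi'(s)=\frac1{s\ln^2s},\qquad\Phi''\ge-\frac{\Phi'}s,\qquad|\Phi^{(i)}|\le C_i\,s^{1-i}\Phi' .
\]
On the set $\mathcal G:=\{(x,t)\in\bom\times[-T,2T]:s>0\}$, define
\begin{equation}\label{8.1}
q:=\Phi'(s)(\Delta\varrho-\theta')+\big(\Phi''(s)+\Phi'(s)^2\big)|\na\varrho|^2,\qquad
n:=B(t)+q,\qquad c:=e^{\Phi(s)-\int_0^tB},
\end{equation}
where $B(t):=B_0-\overline{q(\cdot,t)}$ with a large constant $B_0$. Then $c_t=\Delta c-nc$, and $\overline n\equiv B_0$.

\begin{lem}\label{L81}
If $B_0$ is large, then on $\mathcal G$ we have $n\ge1$, $c_t<0$ and $\frac1C\Phi'(s)\le n\le C\Phi'(s)$. Moreover, there is $\Sigma\in C^2(\mathcal G)$ such that
\begin{equation}\label{8.2}
n_t=\na\cdot\big(D(n)\na n-n\Sigma\na c\big)\qquad\mbox{and}\qquad|\Sigma|\le C\,D(n)\ln^2(e+n),
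\end{equation}
and $\partial_\nu n=\partial_\nu c=0$ on $\pO$.
\end{lem}
\proof
Since $|\na\varrho|^2\le Cs$ and $|\theta^{(i)}|\le Cs^{1-i/j}$ for $i\le4$, we have
\begin{equation}\label{8.3}
|q|\le C\Phi'(s)\qquad\mbox{and}\qquad|\partial_t^iq|\le Cs^{-1-\frac ij}\quad\mbox{for }i\le3 .
\end{equation}
As $s\ge r^2/C$ and $2+\frac6j<d$, dominated convergence shows that $B\in C^3([-T,2T])$. Furthermore,
\[
\frac q{\Phi'(s)}\ge\Delta\varrho-\frac{|\na\varrho|^2}\varrho\to\frac\lambda8\Big(1-\frac2d\Big)>0\qquad\mbox{as }r\to0,
\]
while $q$ is bounded away from the origin. For large $B_0$ we thus obtain $B\ge1$, $n\ge1$ and the two-sided estimate for $n$. Also $c_t=c(\Phi'\theta'-B)<0$, and $c$ is bounded from above and below by positive constants.

Next, $c_r=c\,\Phi'(s)\varrho_r$. Since $(\Delta\varrho)_r=-\lambda\varrho_r$, every term in $n_r$ contains the factor $\varrho_r$. In particular, the boundary conditions hold. The quotient $n_r/\varrho_r$ belongs to $C^2(\mathcal G)$, and $|n_r|\le C\varrho_r\Phi'(s)/s$.

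Because $\overline n$ is constant, we may write
\[
\mathcal J:=r^{1-d}\int_0^r\rho^{d-1}n_t\,d\rho=-r^{1-d}\int_r^1\rho^{d-1}n_t\,d\rho .
\]
We use the first expression near $r=0$, where $\mathcal J/r=\int_0^1\eta^{d-1}n_t(\eta x,t)\,d\eta$, and the second elsewhere. The zeros of $\varrho_r$ at $r=0$ and $r=1$ are simple, so $\mathcal J/\varrho_r\in C^2(\mathcal G)$. By (\ref{8.3}) we have $|\mathcal J|\le C\varrho_rs^{-1-1/j}$.

Therefore
\[
\Sigma:=\frac{D(n)n_r-\mathcal J}{nc_r}
\]
belongs to $C^2(\mathcal G)$ and satisfies the equation in (\ref{8.2}). Moreover,
\[
|\Sigma|\le C\Big(D(n)+\frac{s^{-1/j}}n\Big)\ln^2s .
\]
Here $\frac1s\le Cn^2$, and $n^{\frac2j-1}\le CD(n)$ because $\frac2j<m$. This proves the estimate in (\ref{8.2}).
\qed

It remains to express $\Sigma$ through the variables $x$, $n$ and $c$.

\smallskip
\proofof{T3}
The function $c$ is continuous on $\bom\times[-T,2T]$ and strictly decreasing in $t$. On the range of $(x,t)\mapsto(x,c(x,t))$ we can therefore define a continuous function $\tau$ by $\tau(x,c(x,t))=t$. By the implicit function theorem, $\tau$ is of class $C^2$ wherever $(x,\tau)\in\mathcal G$.

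Fix $\zeta_1\in C_0^\infty((-T,2T))$ with $\zeta_1=1$ on $[0,T]$, and $\zeta_2\in C_0^\infty((\frac12,2))$ with $\zeta_2(1)=1$. Let
\[
S(x,\widetilde n,\widetilde c):=\zeta_1(\tau)\,\zeta_2\Big(\frac{\widetilde n}{n(x,\tau)}\Big)\,\Sigma(x,\tau)\,I,\qquad\tau=\tau(x,\widetilde c),
\]
whenever $\tau$ is defined and $(x,\tau)\in\mathcal G$, and let $S:=0$ otherwise. Since $n\to\infty$ as $s\to0$, the factor $\zeta_2$ vanishes near all points with $s=0$, locally uniformly in $\widetilde n$. Hence $S\in C^2(\bom\times[0,\infty)^2)$.

On the support of $S$ we have $\widetilde n\ge\frac12$, and $\widetilde n$ is comparable to $n(x,\tau)$. So (\ref{Slog}) follows from (\ref{8.2}) and (\ref{D}). Finally, $S(x,n(x,t),c(x,t))=\Sigma(x,t)I$ for $t\in[0,T)$. Thus $(n,c)$ is a classical solution on $[0,T)$, and $n(0,t)\ge\frac1C\Phi'((T-t)^j)\to\infty$ as $t\nearrow T$.
\qed

\begin{thebibliography}{99}\small
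\bibitem{AKK} J.~Ahn, K.~Kang, D.~Kim: Global boundedness and blow-up in a repulsive chemotaxis-consumption system in higher dimensions. arXiv:2408.16225.
\bibitem{AW} J.~Ahn, M.~Winkler: A critical exponent for blow-up in a two-dimensional chemotaxis-consumption system. Calc. Var. Partial Differential Equations 62 (2023), 180.
\bibitem{Amann} H.~Amann: Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In: Function Spaces, Differential Operators and Nonlinear Analysis, Teubner, 1993, 9--126.
\bibitem{CS} T.~Cie\'slak, C.~Stinner: Finite-time blowup and global-in-time unbounded solutions to a parabolic-parabolic quasilinear Keller-Segel system in higher dimensions. J. Differential Equations 252 (2012), 5832--5851.
\bibitem{DLM} M.~Di Francesco, A.~Lorz, P.~Markowich: Chemotaxis-fluid coupled model for swimming bacteria with nonlinear diffusion: global existence and asymptotic behavior. Discrete Contin. Dyn. Syst. 28 (2010), 1437--1453.
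\bibitem{Giga} Y.~Giga: Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier-Stokes system. J. Differential Equations 62 (1986), 186--212.
\bibitem{JL} W.~J\"ager, S.~Luckhaus: On explosions of solutions to a system of partial differential equations modelling chemotaxis. Trans. Amer. Math. Soc. 329 (1992), 819--824.
\bibitem{Jin} C.~Jin: Global bounded solution in three-dimensional chemotaxis-Stokes model with arbitrary porous medium slow diffusion. arXiv:2101.11235.
\bibitem{LSU} O.A.~Ladyzhenskaya, V.A.~Solonnikov, N.N.~Ural'ceva: Linear and Quasilinear Equations of Parabolic Type. Amer. Math. Soc., 1968.
\bibitem{LL} F.~Li, Y.~Li: Global existence and boundedness of weak solutions to a chemotaxis-Stokes system with rotational flux term. arXiv:1803.05219.
\bibitem{NST} W.-M.~Ni, P.E.~Sacks, J.~Tavantzis: On the asymptotic behavior of solutions of certain quasilinear parabolic equations. J. Differential Equations 54 (1984), 97--120.
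\bibitem{SWY1} F.~Shi, W.~Wang, G.~Yang: Global regularity for the chemotaxis-Stokes system with signal consumption in $\R^3$. arXiv:2609.35204.
\bibitem{SWY2} F.~Shi, W.~Wang, G.~Yang: Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension. arXiv:2612.03707.
\bibitem{Tao} Y.~Tao: Boundedness in a chemotaxis model with oxygen consumption by bacteria. J. Math. Anal. Appl. 381 (2011), 521--529.
\bibitem{TW} Y.~Tao, M.~Winkler: Boundedness in a quasilinear parabolic-parabolic Keller-Segel system with subcritical sensitivity. J. Differential Equations 252 (2012), 692--715.
\bibitem{Tuval} I.~Tuval, L.~Cisneros, C.~Dombrowski, C.W.~Wolgemuth, J.O.~Kessler, R.E.~Goldstein: Bacterial swimming and oxygen transport near contact lines. Proc. Natl. Acad. Sci. USA 102 (2005), 2277--2282.
\bibitem{WL} Y.~Wang, X.~Li: Boundedness for a 3D chemotaxis-Stokes system with porous medium diffusion and tensor-valued chemotactic sensitivity. Z. Angew. Math. Phys. 68 (2017), 29.
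\bibitem{WW} Y.~Wang, M.~Winkler: Finite-time blow-up in a repulsive chemotaxis-consumption system. Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1150--1166.
\bibitem{W12} M.~Winkler: Global large-data solutions in a chemotaxis-(Navier-)Stokes system modeling cellular swimming in fluid drops. Comm. Partial Differential Equations 37 (2012), 319--351.
\bibitem{W15} M.~Winkler: Boundedness and large time behavior in a three-dimensional chemotaxis-Stokes system with nonlinear diffusion and general sensitivity. Calc. Var. Partial Differential Equations 54 (2015), 3789--3828.
\bibitem{W18} M.~Winkler: Global existence and stabilization in a degenerate chemotaxis-Stokes system with mildly strong diffusion enhancement. J. Differential Equations 264 (2018), 6109--6151.
\bibitem{W22} M.~Winkler: Chemotaxis-Stokes interaction with very weak diffusion enhancement: Blow-up exclusion via detection of absorption-induced entropy structures involving multiplicative couplings. Adv. Nonlinear Stud. 22 (2022), 88--117.
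\bibitem{W26} M.~Winkler: A dimension-independent critical exponent in a nutrient taxis system. arXiv:2601.05338.
\bibitem{XO} C.~Xue, H.G.~Othmer: Multiscale models of taxis-driven patterning in bacterial populations. SIAM J. Appl. Math. 70 (2009), 133--167.
\bibitem{ZL} Z.~Zeng, Y.~Li: Boundedness and finite-time blow-up in a repulsion-consumption system with nonlinear chemotactic sensitivity. arXiv:2409.01853.
\end{thebibliography}
\end{document}
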